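\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Prevalence Inversion in the Susceptible-Infected-Susceptible Model with Mitigation on Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the endemic state of the heterogeneous mean-field susceptible--infected--susceptible model with a Malthus--Verhulst mitigation factor depends on the degree exponent $\gamma$, for every $\gamma>2$ and every transmission rate $\lambda$. Recent simulations of four exponents found that larger exponents give higher prevalence when $\lambda$ is large. We prove that, at fixed minimum degree, the prevalence has a single maximum as a function of $\gamma$, and that its position increases strictly from $2$ to $4$ as $\lambda$ goes from zero to infinity. The inversion is therefore present at every transmission rate, but never occurs between two exponents above $4$. Two prevalence curves cross at most once, and they do cross if and only if $(\gamma-1)^3/[\gamma^2(\gamma-2)]$ is smaller for the larger exponent. An analogous criterion holds with the natural degree cutoff. The probability that a link transmits the infection has exactly one peak in $\lambda$, and any two of its curves cross exactly once, before either peak. We also prove that the endemic state attracts every nonzero initial condition, for any degree distribution with finite mean.
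\end{abstract}

\maketitle

\section{Introduction}

The burden of an endemic disease depends on the pathogen, on the pattern of contacts in the population, and on how people react to infection. Compartmental models with homogeneous mixing \cite{kermack} reduce the pattern of contacts to a single number. The heterogeneous mean-field (HMF) approach keeps the whole degree distribution. For the susceptible--infected--susceptible (SIS) model on scale-free (SF) networks, it predicts that the threshold and the critical behavior are governed by the degree exponent $\gamma$ \cite{pastor}.

Without behavioral responses, the picture away from the threshold is also simple. The endemic state is unique and globally attracting \cite{lajmanovich}, and networks can be ranked by stochastic dominance, as shown by Jackson and Rogers \cite{jackson}. For power laws with a common minimum degree, a smaller exponent always gives a higher prevalence. Jackson and Rogers also showed that spreading out the degrees at fixed mean has opposite effects at low and at high transmission rates.

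Kim, Dias, and Hase \cite{kim} modeled the withdrawal of infected individuals with a factor of Malthus--Verhulst type, which defines the modified heterogeneous mean-field (mHMF) model. On the Barab\'asi--Albert (BA) network, where $\gamma=3$, they located a peak in the probability $\Theta$ of meeting an infected node along a link, and proved that the prevalence $\rho$ still increases with the transmission rate $\lambda$. Kim and Hase \cite{kimhase} found the same features in a node-based version of the model.

Delboni and Hase \cite{delboni} then considered general exponents. They derived the behavior near the threshold, and they simulated the exponents $2.25$, $2.5$, $2.75$, and $3$. Besides the peak of $\Theta$, these simulations showed an inversion: at high transmission rates, the larger exponents have the larger $\Theta$ and $\rho$. Since this takes place far from the threshold, the critical expansions do not describe it. They leave open which pairs of exponents are inverted, whether two curves can cross more than once, and which network has the highest prevalence at a given $\lambda$.

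In this work, we answer these three questions for all $\gamma>2$ and $\lambda>0$. The main result is that $\rho$ increases with $\gamma$ up to an exponent $\gamma^*(\lambda)$ and decreases beyond it, where $\gamma^*$ is an increasing bijection from $(0,\infty)$ onto $(2,4)$. The key step is to compare networks at equal prevalence rather than at equal transmission rate. All results are proved for the mean-field equations, and no simulations are used.

The paper is organized as follows. Section II recalls the HMF model and fixes the notation. Section III treats the stability of the mHMF model and the behavior of $\Theta$. Section IV derives the crossing criterion and the exponent of maximal prevalence, and Section V contains final comments.

\section{Heterogeneous Mean-Field}

Let $P(k)$ be a degree distribution, discrete or continuous, with finite mean and supported on $k\ge m>0$. We write $\langle F\rangle$ for the average over $P$, and $\langle F\rangle_e=\langle kF\rangle/\langle k\rangle$ for the average over the endpoint of a random link. With unit recovery rate, the fraction $\rho_k\in[0,1]$ of infected nodes of degree $k$ in an uncorrelated network obeys \cite{pastor}
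\begin{equation}
\frac{d\rho_k}{dt}=\lambda k(1-\rho_k)\Theta-\rho_k ,
\label{dyn}
\end{equation}
and the prevalence is $\rho=\langle\rho_k\rangle$. A stationary state is determined by the single number $u=\lambda\Theta$, through
\begin{equation}
\rho_k=\frac{ku}{1+ku}.
\label{stat}
\end{equation}
The standard model takes $\Theta=\langle\rho_k\rangle_e$. Its endemic state solves $1/\lambda=\langle k/(1+ku)\rangle_e$ and exists for $\lambda>\lambda_c=\langle k\rangle/\langle k^2\rangle$.

\subsection{Scale-Free Networks}

As in Refs.~\cite{pastor,kim,delboni}, an SF network is described by the continuous density
\begin{equation}
P(k)=(\gamma-1)m^{\gamma-1}k^{-\gamma},\qquad k\ge m,
\label{pk}
\end{equation}
with $\gamma>2$. Different exponents are compared at the same $m$, unless stated otherwise. We use the abbreviations
\begin{equation}
\alpha=\gamma-2,\qquad b=\frac{1}{\gamma-1},\qquad \epsilon=mu .
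\end{equation}
Let $\xi$ be an exponential random variable of unit mean. Then $k$ is distributed as $me^{b\xi}$ in the average $\langle\cdot\rangle$, and as $me^{\xi/\alpha}$ in the average $\langle\cdot\rangle_e$. In particular,
\begin{equation}
\langle k\rangle=\frac{m}{1-b},\qquad \langle k^{-1}\rangle=\frac{1}{m(1+b)} .
\label{kmom}
\end{equation}
The threshold is $\lambda_c=0$ for $\alpha\le1$ and $\lambda_c=(\alpha-1)/(\alpha m)$ for $\alpha>1$.

Lowering $\gamma$ raises $k$ for each $\xi$, in both averages. In the standard model this raises $\langle k/(1+ku)\rangle_e$, and hence the endemic values of $u$, $\Theta$, and $\rho$. This is the dominance argument of Ref.~\cite{jackson}, and it excludes crossings. Throughout, a crossing means an intersection of two curves at a positive value.

\section{Modified Heterogeneous Mean-Field}

The mHMF model \cite{kim} consists of Eq.~(\ref{dyn}) with
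\begin{equation}
\Theta=\langle\rho_k(1-\rho_k)\rangle_e\le\frac14 .
\label{theta}
\end{equation}
From now on all quantities refer to this model. We keep $P$ arbitrary for the moment. In a stationary state,
\begin{equation}
\Theta=\langle g(ku)\rangle_e,\qquad g(x)=\frac{x}{(1+x)^2},
\end{equation}
so the endemic states are the solutions $u>0$ of
\begin{equation}
\frac1\lambda=\left\langle\frac{k}{(1+ku)^2}\right\rangle_e .
\label{self}
\end{equation}
The right-hand side decreases continuously and strictly from $1/\lambda_c$ to $0$. There is thus exactly one endemic state for each $\lambda>\lambda_c$, the threshold found in Ref.~\cite{delboni}. Along this branch $u$ increases strictly from $0$ to $\infty$, and $\rho$ from $0$ to $1$. The function averaged in Eq.~(\ref{self}) is not monotonic in $k$, so the dominance argument no longer applies.

Introduce the stationary moments $M_j=\langle\rho_k^j\rangle$. Since $k(1-\rho_k)=\rho_k/u$, Eq.~(\ref{self}) is equivalent to
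\begin{equation}
\lambda=\frac{\langle k\rangle u^2}{M_2}.
\label{key}
\end{equation}
As $u\to\infty$, monotone convergence gives $M_2\to1$ and $u(1-\rho)\to\langle k^{-1}\rangle$. Therefore
\begin{equation}
\lambda\Theta^2\to\frac{1}{\langle k\rangle},\qquad
\lambda(1-\rho)^2\to A\equiv\langle k\rangle\langle k^{-1}\rangle^2
\label{large}
\end{equation}
as $\lambda\to\infty$. The two factors of $A$ compete. Large degrees expose each node more, which lowers $\langle k^{-1}\rangle$. They also place more links on saturated nodes, which hardly transmit, and this is measured by $\langle k\rangle$.

\subsection{Global Stability}

Before comparing stationary states, we check that the dynamics reaches them. The theory of Ref.~\cite{lajmanovich} does not apply, because $\Theta$ decreases with $\rho_k$ once $\rho_k>1/2$. We use instead the bound
\begin{equation}
\left|\frac{d\ln g}{d\ln x}\right|=\frac{|1-x|}{1+x}<1\qquad(x>0).
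\label{elastic}
\end{equation}
It yields a contraction in Thompson's metric \cite{thompson}, a tool that has been applied to other nonmonotone systems \cite{sung,sontag}.

Let $\lambda>\lambda_c$, let $u^*$ solve Eq.~(\ref{self}), and take any solution of Eqs.~(\ref{dyn}) and (\ref{theta}) with $\rho(0)>0$. From $0\le\Theta\le1/4$ we have
\begin{equation}
\rho_k(t)\ge\rho_k(0)e^{-t},\qquad
1-\rho_k(t)\ge\frac{1-e^{-t}}{1+\lambda k/4}.
\label{apriori}
\end{equation}
Hence the continuous function $U(t)=\lambda\Theta(t)/u^*$ is positive for $t>0$. The normalized odds $z_k=\rho_k/[ku^*(1-\rho_k)]$ satisfy
\begin{align}
\frac{dz_k}{dt}&=(1+ku^*z_k)(U-z_k),\label{z}\\
U&=\frac{\langle g(ku^*z_k)\rangle_e}{\langle g(ku^*)\rangle_e}.
\end{align}
By Eq.~(\ref{z}), while $U$ stays in an interval, the distance of each $z_k$ from that interval decays at least as fast as $e^{-t}$. In particular, $z_k(2)\ge(1-e^{-1})\min_{[1,2]}U$. Equation (\ref{apriori}) and $k\ge m$ bound $z_k(2)$ from above, uniformly in $k$. Thus all the $z_k(2)$ lie in $[1/R_0,R_0]$ for some $R_0>1$.

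Let $\theta_k<1$ be the maximum of (\ref{elastic}) over $ku^*/R_0\le x\le ku^*R_0$. Let $\bar\theta<1$ be its mean with weights proportional to $kP(k)g(ku^*)$. Suppose that at some time all the $z_k$ lie in $[1/R,R]$, with $1<R\le R_0$. Then
\begin{equation}
R^{-\theta_k}\le\frac{g(ku^*z_k)}{g(ku^*)}\le R^{\theta_k}.
\end{equation}
We average these bounds, using $R^\theta\le1+\theta(R-1)$ and, for the lower one, Jensen's inequality. This gives
\begin{equation}
\frac1{R'}\le U\le R',\qquad R'=1+\bar\theta(R-1)<R.
\label{box}
\end{equation}
At later times $U$ cannot reach the boundary of $[1/R,R]$. Indeed, up to the first such time the $z_k$ would remain in that interval, and Eq.~(\ref{box}) would still hold. Equation (\ref{box}) therefore persists. After a further time $\ln2$,
\begin{equation}
\frac{2}{R+R'}\le\frac12\left(\frac1R+\frac1{R'}\right)\le z_k\le\frac{R+R'}{2}.
\end{equation}
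Each such step multiplies $R-1$ by $(1+\bar\theta)/2<1$. We conclude that \emph{for $\lambda>\lambda_c$, every solution with $\rho(0)>0$ converges to the endemic state, exponentially fast and uniformly in $k$.}

For $0<\lambda\le\lambda_c$, let $\bar u=\limsup_{t\to\infty}\lambda\Theta(t)$. Equation (\ref{dyn}) gives $\limsup\rho_k\le k\bar u/(1+k\bar u)$, and Fatou's lemma gives $\bar u\le\lambda\bar u\langle k/(1+k\bar u)\rangle_e$. This forces $\bar u=0$, so the infection dies out.

\subsection{Peak and Crossing of $\Theta$}

We now specialize to the distribution (\ref{pk}). The endemic branch is $\Theta=G_\alpha(\epsilon)$, $\lambda m=\epsilon/G_\alpha(\epsilon)$, where
\begin{equation}
G_\alpha(\epsilon)=\alpha\epsilon^\alpha\int_\epsilon^\infty x^{-\alpha-1}g(x)\,dx ,
\label{G}
\end{equation}
and $\lambda$ increases strictly with $\epsilon$. Differentiation and integration by parts give
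\begin{equation}
\frac{\epsilon}{\alpha}G_\alpha'(\epsilon)=G_\alpha(\epsilon)-g(\epsilon)
=\epsilon^\alpha\int_\epsilon^\infty\frac{(1-x)\,dx}{x^{\alpha}(1+x)^3}.
\label{ode}
\end{equation}
The last integral is negative for $\epsilon\ge1$ and strictly decreasing on $(0,1)$. It is positive somewhere, because $G_\alpha$ is positive and vanishes as $\epsilon\to0$. It thus has a single zero $\epsilon_p\in(0,1)$. Consequently $\Theta$ increases strictly up to one peak and decreases strictly after it. At the peak $G_\alpha=g$, so $\lambda_pm=(1+\epsilon_p)^2$ and
\begin{equation}
1<\lambda_pm<4,\qquad
\Theta_p=\frac{\sqrt{\lambda_pm}-1}{\lambda_pm}.
\label{peak}
\end{equation}
The second relation was obtained in Ref.~\cite{kim} for the BA network. We see that it holds for every exponent.

Both bounds on $\lambda_p$ are sharp. At fixed $\epsilon$ we have $G_\alpha\to0<g$ as $\alpha\to0$, so $\epsilon_p\to0$. At fixed $\epsilon<1$ we have $G_\alpha'\to g'>0$ as $\alpha\to\infty$, so $\epsilon_p\to1$.

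Next, take two exponents $\gamma_1<\gamma_2$ and set $D=G_{\alpha_1}-G_{\alpha_2}$. As $\epsilon\to0$, Eq.~(\ref{G}) behaves as a positive multiple of $\epsilon^\alpha$ for $\alpha<1$, as $\epsilon\ln(1/\epsilon)$ for $\alpha=1$, and as $\alpha\epsilon/(\alpha-1)$ for $\alpha>1$. In every case $D>0$ for small $\epsilon$. Moreover, by Eq.~(\ref{ode}),
\begin{equation}
\frac{d}{d\epsilon}\left(\epsilon^{-\alpha_1}D\right)
=-\frac{\alpha_2-\alpha_1}{\epsilon^{\alpha_1+1}}\left(G_{\alpha_2}-g\right).
\end{equation}
Thus $\epsilon^{-\alpha_1}D$ decreases strictly up to $\epsilon_p(\gamma_2)$, and then increases strictly to its limit $0$. It has exactly one zero $\epsilon_\times$, where it changes sign, and $\epsilon_\times<\epsilon_p(\gamma_2)$. At this zero $G_{\alpha_1}=G_{\alpha_2}>g$, so also $\epsilon_\times<\epsilon_p(\gamma_1)$. It follows that $G_{\alpha_2}>G_{\alpha_1}=g$ at $\epsilon_p(\gamma_1)$, whence $\epsilon_p(\gamma_1)<\epsilon_p(\gamma_2)$.

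The first network reaches a given $\epsilon$ at a smaller $\lambda$ than the second exactly when $D>0$. Since $\Theta=\epsilon/(\lambda m)$, we obtain the following for all $2<\gamma_1<\gamma_2$.

i) The two curves $\Theta(\lambda)$ cross exactly once, at a rate $\lambda_\Theta$. The smaller exponent has the larger $\Theta$ for $\lambda_c(\gamma_1)<\lambda<\lambda_\Theta$, and the smaller $\Theta$ for $\lambda>\lambda_\Theta$.

ii) The crossing and the peaks are ordered as
\begin{equation}
\lambda_\Theta<\lambda_p(\gamma_1)<\lambda_p(\gamma_2)<4/m .
\end{equation}

iii) At $\lambda_\Theta$ the two networks have the same $u$. By Eq.~(\ref{stat}), the smaller exponent still has the strictly larger prevalence there.

\section{Prevalence Inversion}

The argument above does not carry over to $\rho$, since two networks with equal $\lambda$ and $\rho$ have different values of $u$. We therefore study $\lambda(\rho,b)$, the transmission rate that sustains the prevalence $\rho\in(0,1)$ on the network with $\gamma=1+1/b$.

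\subsection{Crossing Criterion}

Equation (\ref{stat}) gives $dM_j/d\ln u=j(M_j-M_{j+1})$. Combining this with Eq.~(\ref{key}) and $M_1=\rho$, we find
\begin{equation}
\frac{\partial\ln\lambda}{\partial\rho}=\frac{2}{\rho-M_2}\,\frac{M_3}{M_2}.
\label{slope}
\end{equation}
We shall show that both factors increase with $b$ at fixed $\rho$. The argument counts sign changes, in the manner of Karlin and Novikoff \cite{karlin}.

Take $\gamma_1<\gamma_2$, so that $b_1>b_2$, and choose $\epsilon_1$ and $\epsilon_2$ to give the same prevalence $\rho$. On network $i$, the variable $y=\ln(ku)$ equals $y_i=\ln\epsilon_i+b_i\xi$, and $\rho_k$ equals $r_i=r(y_i)$, with $r(y)=e^y/(1+e^y)$. The difference $y_1-y_2$ increases with $\xi$. Since $\langle r_1\rangle=\langle r_2\rangle$, it changes sign at an interior point of the range of $\xi$, where $r_1$ and $r_2$ have a common value $r_0$. Then
\begin{equation}
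M_2^{(1)}-M_2^{(2)}=\langle(r_1-r_2)(r_1+r_2-2r_0)\rangle>0,
\label{M2}
\end{equation}
because the two factors always have the same sign.

Set $c=M_2^{(1)}/M_2^{(2)}>1$, and let $f_i$ be the density of $y_i$, which is proportional to $e^{-y/b_i}$ on its support. Since $y_1-y_2$ changes sign, the support of $f_2$ lies inside that of $f_1$. On the smaller support $f_1/f_2$ is increasing. The set where $f_1-cf_2<0$ is therefore an interval, and it is not empty because $c>1$. Let $r_\pm\in[0,1]$ be the values of $r$ at its ends. We obtain
\begin{align}
0&\le\int r(r-r_-)(r-r_+)(f_1-cf_2)\,dy\nonumber\\
&=M_3^{(1)}-cM_3^{(2)}-r_-r_+(c-1)\rho ,
\end{align}
where the second moments cancel by the choice of $c$. Hence $M_3^{(1)}/M_2^{(1)}\ge M_3^{(2)}/M_2^{(2)}$. Together with Eqs.~(\ref{slope}) and (\ref{M2}), this proves
\begin{equation}
\frac{\partial}{\partial\rho}\ln\frac{\lambda(\rho,b_1)}{\lambda(\rho,b_2)}>0
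\qquad(b_1>b_2).
\label{ratio}
\end{equation}

By item iii) of Sec.~III B, the ratio $\lambda(\rho,b_1)/\lambda(\rho,b_2)$ is less than $1$ at some $\rho$, and hence at all smaller $\rho$. By Eq.~(\ref{large}), it tends to $A(\gamma_1)/A(\gamma_2)$ as $\rho\to1$, where Eq.~(\ref{kmom}) gives
\begin{equation}
mA(\gamma)=\frac{1}{(1-b)(1+b)^2}=\frac{(\gamma-1)^3}{\gamma^2(\gamma-2)}.
\label{A}
\end{equation}
Only two cases are thus possible for $2<\gamma_1<\gamma_2$.

i) $A(\gamma_1)>A(\gamma_2)$: The prevalence curves cross exactly once, at a rate $\lambda_\rho>\lambda_\Theta$. The smaller exponent has the higher prevalence for $\lambda_c(\gamma_1)<\lambda<\lambda_\rho$, and the lower prevalence for $\lambda>\lambda_\rho$.

ii) $A(\gamma_1)\le A(\gamma_2)$: The curves never cross. The smaller exponent has the higher prevalence for all $\lambda>\lambda_c(\gamma_1)$.

To make the criterion explicit, note that
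\begin{equation}
\frac{d\ln A}{d\gamma}=\frac{\gamma-4}{\gamma(\gamma-1)(\gamma-2)}.
\end{equation}
The function $mA$ decreases from infinity, passes through $1$ at $\gamma_0=(3+\sqrt5)/2$, and reaches its minimum $27/32$ at $\gamma=4$. It then increases toward $1$. Each $\gamma_1\in(\gamma_0,4)$ therefore has a unique partner $\bar\gamma>4$ with $A(\bar\gamma)=A(\gamma_1)$. For the BA network, $\bar\gamma=4+\sqrt{13}$. The resulting classification is given in Table~\ref{tab}.

\begin{table*}
\caption{\label{tab}\textbf{Number of crossings between the curves of two exponents $\gamma_1<\gamma_2$.} Here $\gamma_0=(3+\sqrt5)/2$, and $\bar\gamma>4$ solves $A(\bar\gamma)=A(\gamma_1)$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\gamma_1$ & $\Theta^{\mathrm{HMF}}$ & $\Theta^{\mathrm{mHMF}}$ & $\rho^{\mathrm{HMF}}$ & $\rho^{\mathrm{mHMF}}$\\
\hline
$2<\gamma_1\le\gamma_0$ & 0 & 1 & 0 & 1\\
$\gamma_0<\gamma_1<4$ & 0 & 1 & 0 & 1 if $\gamma_2<\bar\gamma$, and 0 otherwise\\
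$\gamma_1\ge4$ & 0 & 1 & 0 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The criterion extends to the natural cutoff $k\le mN^{1/(\gamma-1)}$ of a network with $N$ nodes. This cutoff conditions $\xi$ on $\xi\le\ln N$, independently of $\gamma$, so the proof of Eq.~(\ref{ratio}) is unchanged. Let $\phi(b)=\langle e^{b\xi}\rangle$, which for $b\ne1$ is
\begin{equation}
\phi(b)=\frac{1-N^{b-1}}{(1-b)(1-N^{-1})}.
\end{equation}
As $\rho\to0$, $\lambda$ tends to $\lambda_c=\phi(b)/[m\phi(2b)]$. This decreases strictly with $b$, because $\ln\phi$ is increasing and convex, so the ratio again starts below $1$. Two prevalence curves thus cross exactly once if $mA=\phi(b)\phi(-b)^2$ is smaller for the larger exponent, and never otherwise. For $N=10^5$ and the exponents $2.25$, $2.5$, $2.75$, and $3$ of Ref.~\cite{delboni}, this expression is approximately $1.39$, $1.06$, $0.94$, and $0.89$. Each of the six pairs of mean-field curves therefore has exactly one crossing.

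\subsection{Exponent of Maximal Prevalence}

We return to the distribution (\ref{pk}) and compare all exponents at once. With $\eta=\ln\epsilon$, Eq.~(\ref{key}) reads
\begin{equation}
L(\rho,b)\equiv\ln(\lambda m)=2\eta-\ln(1-b)-\ln M_2 .
\label{L}
\end{equation}
The moments $M_j=b^{-1}\int_0^1t^{1/b-1}[\epsilon/(\epsilon+t)]^j\,dt$ are real analytic in $\epsilon,b>0$, and $\partial M_1/\partial\epsilon>0$. Hence $\eta$ and $L$ are real analytic in $(\rho,b)\in(0,1)^2$. In this subsection a prime denotes $\partial/\partial b$ at fixed $\rho$. Our first aim is to show that
\begin{equation}
L'=0\quad\Longrightarrow\quad L''>0 .
\label{claim}
\end{equation}

Write $r=r(\eta+b\xi)$ for $\rho_k$, and $q=r(1-r)$. Their values at $k=m$ are $a=\epsilon/(1+\epsilon)$ and $q_0=a(1-a)$. An integration by parts in $\xi$ gives $\rho=a+b\langle q\rangle$. Since $\langle q\rangle=\rho-M_2$, this is the identity
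\begin{equation}
bM_2=a-(1-b)\rho .
\label{parts}
\end{equation}

Let $\tau$ and $\sigma^2$ be the mean and variance of $\xi$ under the probability density $qe^{-\xi}/\langle q\rangle$, and define
\begin{equation}
w=\frac{\langle q\rangle}{q_0},\qquad \kappa=\frac{q_0}{bM_2}.
\end{equation}
This density equals $1/w$ at the origin. It is log-concave, because $d\ln q/d\xi=b(1-2r)$ is decreasing. A log-concave density has a nondecreasing hazard rate \cite{barlow}. Its survival function therefore obeys $\bar F(x)\le e^{-x/w}$ and $\bar F(x+y)\le\bar F(x)\bar F(y)$. Integrating these inequalities over $x\ge0$ and over $x,y\ge0$, respectively, gives the standard bounds
\begin{equation}
\tau\le w,\qquad \sigma^2\le\tau^2 .
\label{ifr}
\end{equation}

Differentiating the constraint $\langle r\rangle=\rho$ once and twice, we get
\begin{equation}
\eta'=-\tau,\qquad
\eta''=-\frac{\langle q(1-2r)(\xi-\tau)^2\rangle}{\langle q\rangle},
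\end{equation}
so that $|\eta''|\le\sigma^2\le\tau^2$. Doing the same with Eq.~(\ref{parts}), we get
\begin{align}
\nu\equiv\frac{M_2'}{M_2}&=\kappa(w-\tau)\ge0,\\
\frac{M_2''}{M_2}&=\kappa\left[\eta''+(1-2a)\tau^2\right]-\frac{2\nu}{b}.
\end{align}
The derivatives of Eq.~(\ref{L}) are then
\begin{align}
L'&=\frac1{1-b}-2\tau-\nu\nonumber\\
&=\frac1{1-b}-2w+(2-\kappa)(w-\tau),\label{L1}\\
L''&=\frac1{(1-b)^2}+\nu^2+\frac{2\nu}{b}\nonumber\\
&\quad+(2-\kappa)\eta''-\kappa(1-2a)\tau^2 .
\end{align}
Where $L'=0$ we have $1/(1-b)\ge2\tau$. Since $a>0$, it follows that
\begin{equation}
L''>\tau^2\left(4-|2-\kappa|-\kappa\right).
\end{equation}
The right-hand side is nonnegative for $\kappa\le3$. It remains to prove that $\kappa\le3$ at every critical point.

Suppose that $L'=0$ and $\kappa>2$. Equations (\ref{ifr}) and (\ref{L1}) then give $(1-b)w\le1/2$. Consider the variable
\begin{equation}
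s=\frac{1-r}{1-a}=\frac{1+\epsilon}{1+\epsilon k/m}\in(0,1].
\end{equation}
We have $r=aks/m$ and $q=q_0ks^2/m$. With Eq.~(\ref{parts}), these relations give
\begin{align}
S\equiv\langle s\rangle_e&=\frac{(1-b)\rho}{a}=1-\frac{1-a}{\kappa},\label{S}\\
\langle s^2\rangle_e&=(1-b)w\le\frac12 .\label{S2}
\end{align}
In the link average, the distribution function of $s$ is
\begin{equation}
H(t)=\left[\frac{at}{1-(1-a)t}\right]^\alpha,\qquad 0<t\le1 .
\end{equation}
The function $\ln[H(t)/t^2]$ is convex in $\ln t$ and vanishes at $t=1$. There is thus a $t_0\in[0,1]$ such that $H-t^2$ is nonnegative on $(0,t_0)$ and nonpositive on $(t_0,1)$. Therefore
\begin{align}
t_0\int_0^1(H-t^2)\,dt&\ge\int_0^1t\,(H-t^2)\,dt\nonumber\\
&=\frac{1-\langle s^2\rangle_e}{2}-\frac14\ge0 .
\end{align}
We cannot have $t_0=0$, since the second integral would then be negative, $H$ being different from $t^2$. Hence $1-S=\int_0^1H\,dt\ge1/3$, and Eq.~(\ref{S}) yields $\kappa\le3(1-a)<3$. This proves (\ref{claim}).

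We can now describe $L$ as a function of $b$. It is strictly decreasing for $b\le1/3$, by case ii) of Sec.~IV A. Let $\epsilon_0(\rho)$ solve $\langle r\rangle=\rho$ for $b=1$. Since $\epsilon\ge\epsilon_0(\rho)$ and $M_2\le1$,
\begin{equation}
m\lambda(\rho,b)\ge\frac{\epsilon_0(\rho)^2}{1-b},
\label{lower}
\end{equation}
so $L\to\infty$ as $b\to1$. A critical point therefore exists. It is unique, because by (\ref{claim}) every critical point is a strict local minimum. We call it $b^*(\rho)$. The function $L$ decreases strictly to its left and increases strictly to its right, and $b^*\ge1/3$.

By the implicit function theorem, $b^*$ is analytic, with derivative $-\partial_\rho L'/L''$. This is nonpositive by Eq.~(\ref{ratio}). To find the limits of $b^*$, first take any $b_2<b_1<1$. For small $\rho$ we know that $L(\rho,b_1)<L(\rho,b_2)$, which requires $b^*>b_2$. Thus $b^*\to1$ as $\rho\to0$. Next take any $b_1>1/3$. For $\rho$ near $1$, case i) of Sec.~IV A gives $L(\rho,b_1)>L(\rho,1/3)$, which requires $b^*<b_1$. Thus $b^*\to1/3$ as $\rho\to1$. Being analytic, nonincreasing, and nonconstant, $b^*$ is strictly decreasing.

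It remains to pass from fixed $\rho$ to fixed $\lambda$. The minimal rate $\lambda(\rho,b^*(\rho))$ is continuous and strictly increasing in $\rho$. It tends to $0$ as $\rho\to0$, because the BA threshold vanishes. It tends to infinity as $\rho\to1$, by Eq.~(\ref{lower}). Each $\lambda>0$ is therefore the minimal rate for exactly one prevalence $\rho_{\max}(\lambda)$. This is the largest prevalence attainable at that rate, and it is attained only at
\begin{equation}
\gamma^*(\lambda)=1+\frac{1}{b^*(\rho_{\max}(\lambda))}.
\end{equation}
For any level $x\in(0,1)$, the networks with prevalence at least $x$ form the set $\{b:\lambda(x,b)\le\lambda\}$, which is an interval. The prevalence equals $x$ for at most two of them. We have thus proved the main result.

\emph{For every $\lambda>0$, the endemic prevalence increases strictly with $\gamma$ for $2<\gamma\le\gamma^*(\lambda)$, and decreases strictly for $\gamma\ge\gamma^*(\lambda)$ as long as it is positive. The function $\gamma^*$ is continuous and strictly increasing, with}
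\begin{equation}
\lim_{\lambda\to0}\gamma^*(\lambda)=2,\qquad
\lim_{\lambda\to\infty}\gamma^*(\lambda)=4 .
\label{main}
\end{equation}

We close this section with two quantitative consequences.

i) Inversion of the whole range $2<\gamma\le3$:

The prevalence increases throughout this range if and only if $\lambda\ge\lambda_3$, where $\gamma^*(\lambda_3)=3$. For $b=1/2$, Eqs.~(\ref{key}), (\ref{G}), and (\ref{parts}) give
\begin{gather}
\frac1{\lambda m}=\ln\left(1+\frac1\epsilon\right)-\frac1{1+\epsilon},\nonumber\\
\kappa=\frac{\lambda m}{\epsilon(1+\epsilon)^2},\qquad w=2(1+\epsilon)-\frac4\kappa .
\end{gather}
At $\epsilon=1/2$ these formulas give $\kappa\approx2.058$ and $w\approx1.056$, so $L'<0$ by Eq.~(\ref{L1}). At $\epsilon=2/3$ they give $\kappa\approx1.707$ and $w\approx0.990$, so $L'>0$. Since $\partial\rho/\partial\gamma$ at fixed $\lambda$ has the sign of $L'$, the corresponding rates bracket $\lambda_3$:
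\begin{equation}
2.31<\lambda_3m<3.17 .
\end{equation}

ii) Small transmission rates:

Equations (\ref{key}), (\ref{parts}), and (\ref{S}) hold in every endemic state, and together they give
\begin{equation}
\rho=\lambda m\,\frac{(\gamma-1)S(1-S)}{(1+\epsilon)^2}.
\label{rhoS}
\end{equation}
Hence $\rho_{\max}\le\lambda m(\gamma^*-1)/4$. For a matching lower bound, note that $S$ decreases strictly from $1$ to $1-b$ as $\epsilon$ grows. For $b>1/2$ there is thus a unique $\epsilon$ with $S=1/2$, and it depends continuously on $b$. It tends to $0$ as $b\to1$, because $S\to0$ at fixed $\epsilon$. Along this curve $\rho\to0$, and so $\lambda\to0$ by Eq.~(\ref{rhoS}). Every small $\lambda$ therefore admits an exponent with $S=1/2$. Using $\epsilon\le\lambda m/4$, we find $\rho_{\max}\ge\lambda m/[4(1+\lambda m/4)^2]$. With Eq.~(\ref{main}), the two bounds give
\begin{equation}
\rho_{\max}(\lambda)\simeq\frac{\lambda m}{4}\qquad(\lambda\to0).
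\end{equation}
The largest prevalence is thus linear in $\lambda$, although at each fixed exponent the prevalence vanishes faster than linearly \cite{delboni}.

\section{Concluding Remarks}

We have determined how the endemic state of the mitigated SIS model is ordered with respect to the degree exponent. The peak and the inversion observed by Delboni and Hase \cite{delboni} follow exactly from the mean-field equations, but the inversion has a different extent for the two observables. For $\Theta$, every pair of exponents is inverted exactly once, at a rate below $4/m$. For the prevalence, the inversion comes later, and only for the pairs listed in Table~\ref{tab}. The region in which $\rho$ increases with $\gamma$ emerges from $\gamma=2$ at arbitrarily small rates, passes the BA exponent at a rate between $2.31/m$ and $3.17/m$, and approaches $\gamma=4$ without reaching it.

The global stability and the limits (\ref{large}) hold for any degree distribution with finite mean. The value $4$, in contrast, belongs to the continuous power law at fixed minimum degree. For integer degrees, the order at large $\lambda$ is found by evaluating $A$ with sums. If the mean degree is fixed instead of $m$, each $\lambda(\rho,b)$ is multiplied by a factor independent of $\rho$, so Eq.~(\ref{ratio}) still allows at most one crossing. In that case $A=1/[\langle k\rangle(1-b^2)^2]$, and the larger exponent of any pair eventually has the higher prevalence. Whether similar orderings hold for the stochastic process on quenched networks remains open.

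\end{document}
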